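\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^{k-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sm}{\mathcal{S}_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
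\DeclareMathOperator{\dive}{div}

\title{Infinitely many solutions of every mass for fractional Hartree equations under sharp conditions near zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider radial solutions of
\begin{equation*}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))F'(u)\quad\hbox{in }\R^N, \tag{$*$}
\end{equation*}
with $N\ge2$, $s\in(0,1)$ and $\alpha\in(0,N)$. Let $q=\frac{N+\alpha}{N}$ and $p=\frac{N+\alpha+2s}{N}$. Suppose that, near zero, $F$ is $C^1$, odd or even, and $o(|\sigma|^q)$; nothing is assumed elsewhere. We prove that $(*)$ has, for every prescribed mass, infinitely many small solutions satisfying the Pohozaev identity if and only if $\limsup_{\sigma\to0}|F(\sigma)|/|\sigma|^p=+\infty$. This removes from a theorem of Cingolani, Gallo and Tanaka all conditions at infinity, the growth bound on $F'$, and the restriction on the oscillation of odd nonlinearities.

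For even $F$ we also reach the lower critical growth $F\sim|\sigma|^q$, where we find infinitely many solutions for every mass and for every frequency. The range of admissible perturbations is optimal among powers when $s<\frac12$. Finally, we treat mass supercritical nonlinearities under structural conditions imposed only at infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$ and $\alpha\in(0,N)$, and let $I_\alpha(x)=C_{N,\alpha}|x|^{\alpha-N}$ be the Riesz potential. For a nonlinearity $F$ with derivative $f$, we study the fractional Hartree (or Choquard--Pekar) equation
\begin{equation}\label{eq:main}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))f(u)\quad\hbox{in }\R^N .
\end{equation}
It describes standing waves in mean field models with long range interaction, such as boson stars ($s=\frac12$) and, in the local case $s=1$, the polaron. In the \emph{unconstrained} problem the frequency $\mu>0$ is given. In the \emph{constrained} problem it is an unknown, and one requires
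\begin{equation}\label{eq:mass}
\int_{\R^N}u^2\,dx=m,\qquad \mu>0 .
\end{equation}

The lower critical, mass critical and upper critical exponents are
$$q:=\frac{N+\alpha}{N},\qquad p:=\frac{N+\alpha+2s}{N},\qquad 2^*_{\alpha,s}:=\frac{N+\alpha}{N-2s}.$$
We write
$$\cA(u):=\|(-\Delta)^{s/2}u\|_2^2,\qquad \cM(u):=\|u\|_2^2,\qquad \cD(u):=\int_{\R^N}(I_\alpha*F(u))F(u),$$
so that the two problems have energies $\cJ_\mu:=\frac12(\cA+\mu\cM-\cD)$ and $\cL:=\frac12(\cA-\cD)$. We call $u\in H^s(\R^N)$ a \emph{Pohozaev solution} if $F(u)\in L^{2/q}(\R^N)$, the right-hand side of \eqref{eq:main} is locally integrable, \eqref{eq:main} holds in the sense of distributions, and
\begin{equation}\label{eq:poh}
(N-2s)\cA(u)+N\mu\cM(u)=(N+\alpha)\cD(u).
\end{equation}

Pure powers were studied by d'Avenia, Siciliano and Squassina \cite{DSS}. For general $F$ the usual hypotheses, modelled on \cite{BL,MS}, are the following:
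\begin{itemize}
\item[(F1)] $F\in C^1(\R)$;
\item[(F2)] $|\sigma f(\sigma)|\le C(|\sigma|^q+|\sigma|^{2^*_{\alpha,s}})$ on $\R$;
\item[(F3)] $F(\sigma)=o(|\sigma|^q)$ at zero and $F(\sigma)=o(|\sigma|^{2^*_{\alpha,s}})$ at infinity;
\item[(F4)] $F\not\equiv0$;
\item[(F5)] $F$ is odd or even.
\end{itemize}
Under (F1)--(F5), Cingolani, Gallo and Tanaka \cite[Theorem 1.2]{CGT} found infinitely many radial Pohozaev solutions for each $\mu>0$. They also found infinitely many for each mass $m>0$ \cite[Theorem 1.3(ii)]{CGT}, under three further conditions:
\begin{itemize}
\item[(C1)] $|\sigma f(\sigma)|\le C(|\sigma|^q+|\sigma|^p)$ on $\R$, and $F(\sigma)=o(|\sigma|^p)$ at infinity;
\item[(C2)] $|F(\sigma)|/|\sigma|^p\to+\infty$ as $\sigma\to0$;
\item[(C3)] if $F$ is odd, it has a constant sign on some $(0,\delta]$, and $F(h\sigma)/F(\sigma)$ is bounded for $\sigma\in(0,\delta]$, $h\in[0,1]$.
\end{itemize}
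See \cite{CGT1} for $s=1$, and \cite{HT,JL} for scalar field equations. For $s=1$, Zhu and Li \cite{ZL} kept (C2) and allowed growth up to the upper critical exponent. They obtained one solution for small masses.

Our main result dispenses with (C1), (C3), (F2) and every hypothesis away from zero. It also replaces (C2) by a condition which is necessary as well as sufficient.

\begin{Theorem}\label{T1}
Let $\delta>0$, and let $F\in C^1([-\delta,\delta])$ be odd or even, with $F(\sigma)=o(|\sigma|^q)$ as $\sigma\to0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle\limsup_{\sigma\to0}|F(\sigma)|/|\sigma|^p=+\infty$.
\item[(b)] For every $m>0$, problem \eqref{eq:main}--\eqref{eq:mass} has infinitely many radial Pohozaev solutions $(\mu_n,\pm u_n)$ with $\cL(u_n)\le0$ and
$$\|u_n\|_\infty\to0,\qquad \cA(u_n)\to0,\qquad \mu_n\to0,\qquad \cL(u_n)\to0.$$
\item[(c)] There are arbitrarily small $m>0$ for which \eqref{eq:main}--\eqref{eq:mass} has a Pohozaev solution with $\|u\|_\infty\le\delta$.
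\end{itemize}
\end{Theorem}

For $\beta\in(q,p)$, the theorem applies to $|\sigma|^{\beta-1}\sigma e^{\sigma^2}$, whose energy is not defined on $H^s(\R^N)$, and to $|\sigma|^{\beta-1}\sigma\sin(\log|\sigma|)$. It also covers the oscillating example left out in \cite[Remark 1.4]{CGT}, whenever that example is $C^1$. If the global hypotheses of \cite{CGT} are kept, (a) gives their conclusion exactly as stated there, with strictly negative energies; see Remark \ref{rem:strict}.

\medskip

We next drop the requirement $F=o(|\sigma|^q)$ and allow $F\sim\ell|\sigma|^q$ with $\ell>0$. Mass can now be lost by spreading, even in the radial class. For ground states at this exponent we refer to \cite{VX,MW}, and for fractional problems with prescribed mass to \cite{CKYZ,CY}. Multiplicity in the presence of an additional local term is studied in \cite{LBT}. Closest to our setting is again \cite{ZL}, where $s=1$, $F=|\sigma|^q+G$ with $G(\sigma)/|\sigma|^{q+4/N}\to+\infty$ at zero, and one solution is found for small masses.

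Let $S$ be the best constant in the inequality $\int(I_\alpha*g)g\le S\|g\|_{2/q}^2$, and put
$$\omega(\sigma):=\begin{cases}\sigma^{4s/N}&\hbox{if }s<\frac12,\\ \sigma^{2/N}|\log\sigma|&\hbox{if }s=\frac12,\\ \sigma^{2/N}&\hbox{if }s>\frac12.\end{cases}$$

\begin{Theorem}\label{T2}
Let $F\in C^1([-\delta,\delta])$ be even, and suppose that $F(\sigma)=\ell|\sigma|^q+G(\sigma)$ with $\ell>0$ and
\begin{equation}\label{eq:G}
\frac{G(\sigma)}{\sigma^q}\to0,\qquad \frac{G(\sigma)}{\sigma^q\,\omega(\sigma)}\to+\infty\qquad\hbox{as }\sigma\to0^+.
\end{equation}
\begin{itemize}
\item[(i)] For every $m>0$, problem \eqref{eq:main}--\eqref{eq:mass} has infinitely many radial Pohozaev solutions $(\mu_n,\pm u_n)$. They satisfy $\|u_n\|_\infty\to0$ and $\mu_n\to q\ell^2Sm^{q-1}$. The energies $\cL(u_n)$ do not exceed $-\frac12\ell^2Sm^q$, and converge to this value.
\item[(ii)] For every $\mu>0$, equation \eqref{eq:main} has infinitely many radial Pohozaev solutions $\pm u_n$. They satisfy $\|u_n\|_\infty\to0$ and $\cM(u_n)\to m_\mu:=\big(\mu/(q\ell^2S)\big)^{N/\alpha}$. The energies $\cJ_\mu(u_n)$ do not exceed $\frac{\alpha}{2(N+\alpha)}\mu m_\mu$, and converge to this value.
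\end{itemize}
Moreover, if $s<\frac12$ and $G(\sigma)=|\sigma|^r$ with $r>q$, then each of (i) and (ii) holds if and only if $r<q+\frac{4s}N$.
\end{Theorem}

Thus infinitely many solutions lie at or below the compactness threshold, with no large parameter in the equation. The reason is that an even $F$ does not see the sign of $u$, and changing the sign of a widely spread profile costs little kinetic energy.

\medskip

When (a) fails, solutions of small mass can only come from growth of $F$ faster than $|\sigma|^p$ at infinity. Multiplicity is known for supercritical powers \cite{LiLuo} and, for $s=1$, under global Ambrosetti--Rabinowitz or monotonicity conditions \cite{BLL,XM}. We complement Theorem \ref{T1} by showing that either of the following conditions, as $\sigma\to+\infty$, is enough:
\begin{itemize}
\item[(S1)] $F$ is even, eventually nonzero, and $p<\liminf\frac{\sigma f(\sigma)}{F(\sigma)}\le\limsup\frac{\sigma f(\sigma)}{F(\sigma)}<2^*_{\alpha,s}$;
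\item[(S2)] $F(\sigma)/\sigma^p$ is unbounded, and $\sigma f(\sigma)-rF(\sigma)=o(\sigma^p)$ for some $r\in(p,2^*_{\alpha,s})$.
\end{itemize}

\begin{Theorem}\label{T3}
Assume \textnormal{(F1)--(F5)}, and \textnormal{(S1)} or \textnormal{(S2)}. For every $m>0$, problem \eqref{eq:main}--\eqref{eq:mass} has radial Pohozaev solutions $(\mu_n,\pm u_n)$ with $\mu_n\to+\infty$ and $\cL(u_n)\to+\infty$.
\end{Theorem}

\begin{Corollary}\label{C4}
Assume \textnormal{(F1)--(F5)}, and suppose that $F=O(|\sigma|^p)$ at infinity or that \textnormal{(S1)} or \textnormal{(S2)} holds. If $F(\sigma)/|\sigma|^p$ is unbounded on $\R\setminus\{0\}$, then \eqref{eq:main}--\eqref{eq:mass} has infinitely many Pohozaev solutions for every $m>0$. Otherwise it has none for small $m$.
\end{Corollary}

For instance, among all finite sums $\sum c_i|\sigma|^{r_i}$ with $c_i\in\R$ and $q<r_i<2^*_{\alpha,s}$, only the multiples of $|\sigma|^p$ fall in the second case.

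\begin{Remark}
Two questions remain open. We do not know whether Corollary \ref{C4} holds under (F1)--(F5) alone; the missing case is that of $F/|\sigma|^p$ bounded near zero and unbounded at infinity, without (S1) or (S2). Nor do we know whether $\omega$ is optimal for $s\ge\frac12$. Note also that our nonexistence statements concern solutions satisfying \eqref{eq:poh}, which is the class produced both here and in \cite{CGT}.
\end{Remark}

The proofs of Theorems \ref{T1} and \ref{T2} have three ingredients. The first is a construction of odd maps from the signs of polynomials, a variant of the classical sign maps of \cite{HR}. Choosing their amplitude $\sigma$ so that $|F(\sigma)|=\max_{[0,\sigma]}|F|$ makes (C3) unnecessary. The second is a regularization of $F$, needed because without (F2) the energy may fail to be differentiable. Compactness of the approximate solutions comes from localized Pohozaev identities of the kind studied in \cite{DFW} and \cite[Section 6]{CGT}.

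The third is a deformation argument which produces solutions with small kinetic energy, hence small amplitude. Truncating the nonlinearity and then finding small critical points is the strategy of Wang \cite{W}, Kajikiya \cite{K} and Liu and Wang \cite{LW} for sublinear problems. Here it is carried out on an $L^2$-sphere, where the solutions tend to zero only weakly in $H^s$, and uniformly in the regularization. For this we use a flow which decreases two functionals at once, as in bounded minimax theory \cite{Sch}. Theorem \ref{T3} follows the scheme of \cite{J,BdV}.

\smallskip

Section \ref{sec:pre} collects known facts. The odd maps are built in Section \ref{sec:paths}, and the regularized equation is studied in Section \ref{sec:comp}. Section \ref{sec:ex} contains the existence proofs and Section \ref{sec:non} the converse statements.

\section{Preliminaries}\label{sec:pre}

With $\delta_hu:=u(\cdot+h)-u$ we have
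\begin{equation}\label{eq:gag}
\cA(u)=\frac{C_{N,s}}2\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy=\frac{C_{N,s}}2\int\frac{\|\delta_hu\|_2^2}{|h|^{N+2s}}\,dh .
\end{equation}
Let $2^*_s:=\frac{2N}{N-2s}$. The Sobolev and H\"older inequalities give
\begin{equation}\label{eq:GN}
\|u\|_r\le C\cA(u)^{\vartheta/2}\cM(u)^{(1-\vartheta)/2},\qquad \vartheta=\tfrac Ns\big(\tfrac12-\tfrac1r\big),\quad 2\le r\le2^*_s .
\end{equation}
The radial subspace $H^s_r(\R^N)$ is compactly embedded in the Lebesgue spaces with exponent in $(2,2^*_s)$ \cite{Lions}. We fix an orthonormal basis $(e_i)_{i\ge1}$ of $H^s_r(\R^N)$ and set
$$\Sm:=\{u\in H^s_r(\R^N)\mid \cM(u)=m\},\qquad Z_k:=\{e_1,\dots,e_{k-1}\}^\perp .$$
A bounded sequence $u_k\in Z_k$ tends weakly to zero. By symmetric criticality, critical points in the radial class solve their equations against all test functions.

Write $\cD_\alpha(g,h):=\int(I_\alpha*g)h$. The following facts can be found in \cite[Theorems 4.3 and 9.8]{LL} and \cite[Proposition 2.3]{CGT}.

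\begin{Proposition}\label{P:HLS}
If $a,b>1$ and $\frac1a+\frac1b=q$, then $|\cD_\alpha(g,h)|\le C\|g\|_a\|h\|_b$. The form $\cD_\alpha$ is a scalar product on $L^{2/q}(\R^N)$, whose norm $[g]:=\cD_\alpha(g,g)^{1/2}$ satisfies $[g]^2\le S\|g\|^2_{2/q}$. Equality holds for $g=U^q$, where $U$ is any positive multiple of $(1+|x|^2)^{-N/2}$, and $I_\alpha*U^q$ is a multiple of $U^{2-q}$.
\end{Proposition}

Combining this with \eqref{eq:GN} for $r=2p/q$, we get
\begin{equation}\label{eq:qp}
[\,|u|^q]^2\le S\cM(u)^q,\qquad [\,|u|^p]^2\le C\cM(u)^{p-1}\cA(u).
\end{equation}
Splitting $I_\alpha$ at $|x|=1$, we also get
\begin{equation}\label{eq:pot}
\|I_\alpha*g\|_\infty\le C(\|g\|_\infty+\|g\|_{2/q}).
\end{equation}

\begin{Proposition}[{\cite[Proposition 2.4]{CGT}}]\label{P:weak}
Assume \textnormal{(F1)--(F3)}, so that $\cD$ is $C^1$ on $H^s(\R^N)$. If $u_j\wto u$ in $H^s_r(\R^N)$, then $\cD(u_j)\to\cD(u)$, $\cD'(u_j)u_j\to\cD'(u)u$, and $\cD'(u_j)\varphi\to\cD'(u)\varphi$ for all $\varphi\in H^s(\R^N)$.
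\end{Proposition}

The next estimate will allow us to undo the truncation of $F$.

\begin{Lemma}\label{L:sup}
Let $u\in H^s(\R^N)$ solve $(-\Delta)^su+\lambda u=h$ in the sense of distributions, with $\lambda\ge0$ and $h\in L^\infty(\R^N)$. Then
$$\|u\|_\infty\le C(N,s)\,(1+\|h\|_\infty)\,\cA(u)^{\frac{2s}{N+2s}}.$$
\end{Lemma}

\begin{proof}
Mollification does not increase the right-hand side, so we may assume $h\in L^2\cap L^\infty$. Let $P_T(x)=T^{-N/2s}P_1(T^{-1/2s}x)$ be the kernel of $e^{-T(-\Delta)^s}$, a bounded probability density. By the Fourier transform,
$$u=e^{-\lambda T}P_T*u+\int_0^Te^{-\lambda\tau}P_\tau*h\,d\tau .$$
Hence $\|u\|_\infty\le CT^{-\frac{N-2s}{4s}}\|u\|_{2^*_s}+T\|h\|_\infty$. Take $T=\cA(u)^{\frac{2s}{N+2s}}$.
\end{proof}

\section{Multidimensional odd maps: even and odd nonlinearities}\label{sec:paths}

Fix $k\ge1$ and $m>0$; constants in this section may depend on both. For $\xi\in\Sp$ and $\eps\in(0,\frac12)$ define
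$$\pi_\xi(r):=\sum_{i=1}^k\xi_ir^{i-1},\qquad w_{\xi,\eps}(x):=\frac1\eps\int_{|x|}^{|x|+\eps}\sgn\pi_\xi(r)\,dr .$$
Then $w_{-\xi,\eps}=-w_{\xi,\eps}$, $|w_{\xi,\eps}|\le1$ and $|\nabla w_{\xi,\eps}|\le2/\eps$. Let $E_{\xi,\eps}$ be the set of $x$ such that $\pi_\xi$ has a zero in $[|x|,|x|+\eps]$. It is a union of fewer than $k$ shells of thickness at most $\eps$. Outside it, $w_{\xi,\eps}=\sgn\pi_\xi(|\cdot|)=\pm1$ and $\nabla w_{\xi,\eps}=0$.

If $\xi_j\to\xi$, then $\sgn\pi_{\xi_j}\to\sgn\pi_\xi$ almost everywhere, so $w_{\xi_j,\eps}$ and its gradient converge almost everywhere. By dominated convergence, $\xi\mapsto Vw_{\xi,\eps}$ is continuous into $H^1(\R^N)$ for each $V\in H^1(\R^N)$.

Given an odd continuous family of nonzero radial functions $v_\xi$ and an amplitude $\sigma>0$, we obtain an odd continuous map $\gamma:\Sp\to\Sm$ by setting
\begin{equation}\label{eq:gamma}
\gamma(\xi):=\sigma v_\xi(\cdot/R),\qquad R^N:=\frac m{\sigma^2\cM(v_\xi)} .
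\end{equation}
It satisfies $\cA(\gamma(\xi))=\sigma^2R^{N-2s}\cA(v_\xi)$ and $\cD(\gamma(\xi))=R^{N+\alpha}[F(\sigma v_\xi)]^2$.

Call $\sigma>0$ a \emph{record point} of $F$ if $|F(\sigma)|=\max_{[0,\sigma]}|F|$.

\begin{Lemma}\label{L:record}
Let $F$ be continuous, odd or even, with $F(0)=0$. There are $c,C>0$ such that, for every record point $\sigma$, some odd continuous $\gamma:\Sp\to\Sm$ satisfies, for all $\xi$,
$$\|\gamma(\xi)\|_\infty\le\sigma,\qquad c\sigma^{4s/N}\le\cA(\gamma(\xi))\le C\sigma^{4s/N},\qquad \cD(\gamma(\xi))\ge c\,\frac{F(\sigma)^2}{\sigma^{2p}}\,\cA(\gamma(\xi)).$$
If $|F(\sigma)|/\sigma^p$ is unbounded as $\sigma\to0^+$ (respectively $\sigma\to+\infty$), then it tends to $+\infty$ along a sequence of record points tending to $0$ (respectively $+\infty$).
\end{Lemma}

\begin{proof}
Put $g_\xi:=\one_{B_1}$ if $F$ is even, and $g_\xi:=\one_{B_1}\sgn\pi_\xi(|\cdot|)$ if $F$ is odd. These functions are nonzero and depend continuously on $\xi$ in $L^{2/q}$, so $c_0:=\min_\xi[g_\xi]>0$.

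Take a radial $V\in C^\infty_c(B_1)$ with $0\le V\le1$ and $V=1$ on $B_{1-\eps}$, and let $v_\xi:=Vw_{\xi,\eps}$. Then $F(\sigma v_\xi)=F(\sigma)g_\xi$ outside a set of measure at most $C\eps$. On that set the two functions differ by at most $2|F(\sigma)|$, because $\sigma$ is a record point. Therefore
\begin{equation}\label{eq:rec}
[F(\sigma v_\xi)]\ge|F(\sigma)|(c_0-C\eps^{q/2})\ge\tfrac12c_0|F(\sigma)|
\end{equation}
for a small $\eps$ independent of $\sigma$ and $\xi$. We fix such an $\eps$, small enough that $v_\xi\ne0$ for all $\xi$. Then $\cA(v_\xi)$ and $\cM(v_\xi)$ lie between positive constants, and $R$ in \eqref{eq:gamma} is comparable to $\sigma^{-2/N}$. So $\cA(\gamma(\xi))$ is comparable to $\sigma^{4s/N}$, and $\cD(\gamma(\xi))\ge c\sigma^{-2q}F(\sigma)^2$. Since $2p=2q+4s/N$, the first claim follows.

For the second, let $\tau_j\to0$ (or $+\infty$) with $|F(\tau_j)|/\tau_j^p\to+\infty$, and let $\sigma_j\in(0,\tau_j]$ maximize $|F|$ on $[0,\tau_j]$. Then $\sigma_j$ is a record point and $|F(\sigma_j)|/\sigma_j^p\ge|F(\tau_j)|/\tau_j^p$. If $\tau_j\to+\infty$, then $|F(\sigma_j)|\to+\infty$, and so $\sigma_j\to+\infty$.
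\end{proof}

From now on we set $\ell:=0$ in the situation of Theorem \ref{T1}, and
$$D_*:=\ell^2Sm^q .$$

\begin{Proposition}\label{P:test}
Let $F$ be as in Theorem \ref{T1} with (a), or as in Theorem \ref{T2}. For every $a>0$ there is an odd continuous $\gamma:\Sp\to\Sm$ such that, for all $\xi$,
$$\|\gamma(\xi)\|_\infty\le\delta/2,\qquad \cA(\gamma(\xi))\le a,\qquad \cD(\gamma(\xi))\ge D_*+2\cA(\gamma(\xi)).$$
\end{Proposition}

\begin{proof}
For $\ell=0$ this follows from Lemma \ref{L:record}. Let $\ell>0$, and take $U$ as in Proposition \ref{P:HLS} with $\cM(U)=m$. For small $\sigma>0$ put
$$\eps:=\sigma^{2/N},\qquad w:=w_{\xi,\eps},\qquad E:=E_{\xi,\eps},\qquad v_\xi:=Uw,$$
and define $\gamma$ by \eqref{eq:gamma}. Since $|x|^{N-1}U^2$ is bounded, $\int_EU^2\le C\eps$. Hence $m-C\eps\le\cM(v_\xi)\le m$, and $\sigma^{-2}\le R^N\le2\sigma^{-2}$.

\smallskip\noindent\textbf{Step 1:} \emph{the kinetic energy.}
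We have $\|\nabla v_\xi\|_2^2\le C/\eps$ and $\int U^2|\nabla w|\le C$. For $|h|\le1$ the functions $U$ and $U(\cdot+h)$ are uniformly comparable, so
$$\|\delta_hv_\xi\|_2^2\le2\|\delta_hU\|_2^2+4\int U^2|\delta_hw|\le C|h|^2+C|h|\int U^2|\nabla w|\le C|h| .$$
Thus $\|\delta_hv_\xi\|_2^2\le C\min\{|h|^2/\eps,|h|,1\}$ for all $h$. By \eqref{eq:gag},
$$\cA(\gamma(\xi))\le C\eps^{2s}\cA(v_\xi)\le C\eps^{2s}\Big(\eps^{1-2s}+\int_\eps^1\rho^{-2s}\,d\rho+1\Big)\le C\omega(\sigma).$$

\noindent\textbf{Step 2:} \emph{the interaction.}
Let $G_\sigma:=\min_{|x|\le1}G(\sigma U(x))$. By \eqref{eq:G}, $G\ge0$ near zero and $G_\sigma/(\sigma^q\omega(\sigma))\to+\infty$. Since $F$ is even,
$$F(\sigma v_\xi)\ge\ell\sigma^qU^q\one_{E^c}+G_\sigma\one_{B_1\setminus E}\ge0 .$$
By Proposition \ref{P:HLS},
$$[U^q\one_{E^c}]^2\ge[U^q]^2-2\cD_\alpha(U^q,U^q\one_E)=Sm^q-C\int_EU^2\ge Sm^q-C\eps .$$
Also $\cD_\alpha(U^q\one_{E^c},\one_{B_1\setminus E})\ge c>0$, because $|B_1\setminus E|\ge\frac12|B_1|$. Using $R^{N+\alpha}\ge\sigma^{-2q}$ and $\eps\le\omega(\sigma)$, we find
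$$\cD(\gamma(\xi))\ge D_*-C\omega(\sigma)+c\,\sigma^{-q}G_\sigma .$$
Together with Step 1, this proves the claim for small $\sigma$.
\end{proof}

\begin{Remark}\label{rem:strict}
Assume (F1)--(F5) and (C1). In \cite{CGT}, conditions (C2) and (C3) serve only to show that the thresholds $m_k=2\inf_{\mu>0}a_k(\mu)/\mu$ vanish; see \cite[Proposition 5.3]{CGT}. Here $a_k(\mu)$ is the minimax value of $\cJ_\mu$ over odd maps of the unit $k$-disc with negative energy on the boundary. Condition (a) is enough for this. Let $\sigma$ be a record point with $F(\sigma)\neq0$, and set $R^{\alpha+2s}=\sigma^2/F(\sigma)^2$ and $\mu=R^{-2s}$. By \eqref{eq:rec},
$$\cJ_\mu\big(\sigma v_\xi(\cdot/(\theta R))\big)\le\sigma^2R^{N-2s}\big(C\theta^{N-2s}+C\theta^N-c\theta^{N+\alpha}\big)\qquad(\theta>0).$$
Regarding $(\theta,\xi)$ as polar coordinates on a large disc, we get $m_k\le C\sigma^2R^N=C(\sigma^p/|F(\sigma)|)^{2/(p-1)}$. Hence $m_k=0$.
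\end{Remark}

\section{Pohozaev identities and compactness}\label{sec:comp}

In this section and in Section \ref{sec:small}, $F$ is as in Proposition \ref{P:test}. We multiply it by a smooth even cut-off, supported in $(-\delta,\delta)$ and equal to $1$ on $[-\frac\delta2,\frac\delta2]$, and keep the same name. Thus $F\in C^1_c(\R)$, $F(\sigma)/|\sigma|^q\to\ell$ at zero, and $f(0)=0$.

Choose $F_n\in C^\infty_c((-\delta,\delta)\setminus\{0\})$, with the parity of $F$, such that
\begin{equation}\label{eq:Fn}
\|F_n-F\|_{C^1(\R)}\to0,\qquad |F_n(\sigma)|\le|F(\sigma)|+\tfrac1n|\sigma|^q .
\end{equation}
To do so, take an even cut-off $0\le\zeta\le1$ equal to $1$ near zero. Since $F(0)=f(0)=0$, the functions $(1-\zeta(n\sigma))F(\sigma)$ converge to $F$ in $C^1$, and it suffices to mollify each of them finely enough.

Let $f_n:=F_n'$ and $\cD_n(u):=[F_n(u)]^2$. Each $F_n$ satisfies (F1)--(F3), so Proposition \ref{P:weak} applies to $\cD_n$. Since $|F_n|\le C|\sigma|^q$, there is $\overline D>D_*$ with $\cD_n\le\overline D$ on $\Sm$ for all $n$. By dominated convergence, $\cD$ is continuous and $\cD_n\to\cD$ uniformly on compact subsets of $\Sm$.

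We study the equation
\begin{equation}\label{eq:reg}
(-\Delta)^su+\lambda u=t\,(I_\alpha*F_n(u))f_n(u),\qquad \lambda\in\R,\quad t>0 .
\end{equation}
For $X\in C^\infty_c(\R^N,\R^N)$ and $\beta>0$ define the bounded kernel
$$K^\beta_X(x,y):=\dive X(x)+\dive X(y)-\beta\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},$$
and the quadratic forms
$$\cA_X(u):=\frac{C_{N,s}}2\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}K_X^{N+2s},\qquad \cR_X(g):=\iint I_\alpha(x-y)g(x)g(y)K_X^{N-\alpha}.$$
Suppose that $u\in H^s(\R^N)$ and $g\in L^{2/q}(\R^N)$ satisfy
\begin{equation}\label{eq:loc}
\cA_X(u)+\lambda\int u^2\dive X=t\,\cR_X(g)\qquad\hbox{for all }X\in C^\infty_c(\R^N,\R^N).
\end{equation}
For $X(x)=\zeta(|x|/R)x$, the kernels $K_X^\beta$ converge boundedly to $2N-\beta$ as $R\to\infty$. Hence \eqref{eq:loc} implies
\begin{equation}\label{eq:glob}
(N-2s)\cA(u)+N\lambda\cM(u)=(N+\alpha)\,t\,[g]^2 .
\end{equation}

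\begin{Lemma}\label{L:poh}
Every weak solution $u\in H^s(\R^N)$ of \eqref{eq:reg} satisfies \eqref{eq:loc} and \eqref{eq:glob} with $g=F_n(u)$.
\end{Lemma}

\begin{proof}
\textbf{Step 1:} $u\in H^{1+2s}(\R^N)$.
The functions $F_n(u)$ and $f_n(u)$ are bounded and vanish outside a set $E$ of finite measure. So $\phi:=I_\alpha*F_n(u)$ is bounded and $u\in H^{2s}(\R^N)$. For any measurable set $E'$ we have $\sup_x\int_{E'}I_\alpha(x-y)\,dy\le C|E'|^{\alpha/N}$. Schur's test on $E'=E\cup(E-h)$ then gives
$$\|\delta_h\phi\|_{L^2(E)}\le C\|\delta_hF_n(u)\|_2\le C\|\delta_hu\|_2 .$$
Since $\delta_h(\phi f_n(u))=\phi(\cdot+h)\delta_hf_n(u)+f_n(u)\delta_h\phi$ and $f_n$ is Lipschitz, the equation yields
$$\|(-\Delta)^s\delta_hu\|_2\le C_0\|\delta_hu\|_2,$$
with $C_0$ independent of $h$. Split the frequencies at $\Lambda:=(2C_0)^{1/2s}$. This gives $\|\delta_hu\|_2\le\Lambda|h|\|u\|_2+\frac12\|\delta_hu\|_2$. Hence $\|\delta_hu\|_{H^{2s}}\le C|h|$, which is the claim.

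\smallskip\noindent\textbf{Step 2:} \emph{inner variations.}
For small $\eps\in\R$ let $v_\eps:=v\circ(\mathrm{id}+\eps X)^{-1}$. The operator $v\mapsto v_\eps-v$ has norm $O(\eps)$ from $H^1$ to $L^2$ and from $H^2$ to $H^1$. By interpolation and Step 1, $\|u_\eps-u\|_{H^s}=O(\eps)$. Since $u$ is a critical point of the $C^1$ functional $\mathcal E:=\cA+\lambda\cM-t\cD_n$, it follows that $\mathcal E(u_\eps)-\mathcal E(u)=o(\eps)$.

On the other hand, substitute $x\mapsto x+\eps X(x)$ and $y\mapsto y+\eps X(y)$ in the integrals defining $\mathcal E(u_\eps)$. Then $\eps$ appears only in the Jacobians and the kernels. Since $X$ is Lipschitz, we may differentiate under the integral sign. The derivative at $\eps=0$ is $\cA_X(u)+\lambda\int u^2\dive X-t\cR_X(F_n(u))$.
\end{proof}

\begin{Lemma}\label{L:split}
Let $u_j\in\Sm$, $u_j\wto u$ and $n_j\to\infty$. Then $g_j:=F_{n_j}(u_j)$ converges to $g:=F(u)$ strongly in $L^{2/q}_{loc}$ and weakly in $L^{2/q}$, and
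$$\limsup_{j\to\infty}\cD_{n_j}(u_j)\le\cD(u)+\ell^2S\big(m-\cM(u)\big)^q .$$
\end{Lemma}

\begin{proof}
The convergences hold because $g_j$ is bounded in $L^{2/q}$, $2/q<2$, and $|g_j-g|\le\|F_{n_j}-F\|_\infty+C|u_j-u|$. In particular,
$$[g_j]^2=[g]^2+[g_j-g]^2+o(1)\le[g]^2+S\|g_j-g\|_{2/q}^2+o(1).$$
Fix $r\in(2,2^*_s)$ and $\eps>0$. By \eqref{eq:Fn}, $|F_n(\sigma)|^{2/q}\le(\ell^{2/q}+\eps)\sigma^2+C_\eps|\sigma|^r$ for large $n$. Since $u_j\to u$ in $L^r(\R^N)$ and in $L^2(B_R)$,
$$\limsup_j\int_{B_R^c}|g_j|^{2/q}\le(\ell^{2/q}+\eps)\Big(m-\int_{B_R}u^2\Big)+C_\eps\int_{B_R^c}|u|^r .$$
Let $R\to\infty$ and then $\eps\to0$. Together with the local convergence, this gives $\limsup_j\|g_j-g\|_{2/q}^2\le\ell^2(m-\cM(u))^q$.
\end{proof}

\begin{Proposition}\label{P:comp}
Let $u_j\in\Sm$ be a bounded sequence of solutions of \eqref{eq:reg} with parameters $n_j\to\infty$, $\lambda_j\to\lambda$ and $t_j\to t>0$. Assume that
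\begin{equation}\label{eq:thr}
\lambda m>q\,t\,D_* .
\end{equation}
Then, along a subsequence, $u_j\to u$ in $H^s(\R^N)$ and $\cD_{n_j}(u_j)\to\cD(u)$. The limit solves
\begin{equation}\label{eq:lim}
(-\Delta)^su+\lambda u=t\,(I_\alpha*F(u))f(u)
\end{equation}
in the sense of distributions, and satisfies \eqref{eq:glob} with $g=F(u)$.
\end{Proposition}

\begin{proof}
We may assume that $u_j\wto u$ and $u_j\to u$ almost everywhere. Let $g_j,g$ be as in Lemma \ref{L:split}. The potentials $I_\alpha*g_j$ are bounded in $L^\infty$ by \eqref{eq:pot}, and converge to $I_\alpha*g$ weakly in $L^{\frac{2N}{N-\alpha}}$. Also $f_{n_j}(u_j)\to f(u)$ boundedly and almost everywhere. So \eqref{eq:lim} holds. Moreover $z_j:=u_j-u$ tends to zero in $L^2_{loc}$, and $(-\Delta)^sz_j$ is bounded in $L^2_{loc}$.

\smallskip\noindent\textbf{Step 1:} \emph{local convergence of the energy.}
Since $z_j$ is bounded in $L^2$, we have $\rho_j:=\int z_j^2(1+|x|)^{-N-2s}\to0$. For $\eta\in C^\infty_c(\R^N)$,
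$$\cA(\eta z_j)=\int\eta^2z_j(-\Delta)^sz_j+\frac{C_{N,s}}2\iint z_j(x)z_j(y)\frac{|\eta(x)-\eta(y)|^2}{|x-y|^{N+2s}}\le o(1)+C\rho_j .$$
Taking $\eta=1$ on $B_{2R}$, we deduce that
$$\iint_{B_R\times\R^N}\frac{|z_j(x)-z_j(y)|^2}{|x-y|^{N+2s}}\le C\cA(\eta z_j)+C_R\,\rho_j\to0\qquad\hbox{for every }R>0 .$$

\noindent\textbf{Step 2:} \emph{the Pohozaev identity for $u$.}
If $X$ is supported in $B_R$, then $K_X^\beta$ vanishes on $B_R^c\times B_R^c$. By Step 1, $\cA_X(u_j)\to\cA_X(u)$. The form $\cR_X$ is bounded on $L^{2/q}$, $g_j\one_{B_R}$ converges strongly, and $g_j\one_{B_R^c}$ converges weakly. So $\cR_X(g_j)\to\cR_X(g)$. By Lemma \ref{L:poh}, the pair $(u,g)$ satisfies \eqref{eq:loc}, hence \eqref{eq:glob}.

\smallskip\noindent\textbf{Step 3:} \emph{nothing is lost at infinity.}
Along a subsequence, write $\cA(u_j)\to\cA(u)+A'$, $\cD_{n_j}(u_j)\to\cD(u)+D'$ and $m':=m-\cM(u)$. Then $A'\ge0$ and $0\le m'\le m$. Subtract the identity \eqref{eq:glob} for $u$ from that for $u_j$, and use Lemma \ref{L:split}:
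$$(N-2s)A'+N\lambda m'=Nq\,t\,D'\le Nq\,t\,D_*\Big(\frac{m'}m\Big)^q\le Nq\,t\,D_*\frac{m'}m .$$
By \eqref{eq:thr}, $A'=m'=0$, and then $D'=0$.
\end{proof}

\section{Existence of multiple solutions}\label{sec:ex}

\subsection{Small solutions}\label{sec:small}

We treat both problems on $\Sm$, through a functional of the form $\Phi(\cA(u),\cD(u))$.

For the \emph{constrained} problem, $m$ is given and we set $\Phi(A,D):=\frac12(A-D)$ and $\theta(A,D):=1$.

For the \emph{unconstrained} problem, $\ell>0$ and $\mu$ is given. We take $m:=m_\mu$, which means that $\mu m=qD_*$. For $A\ge0$ and $D>0$ we set
$$\Phi(A,D):=\max_{\theta>0}\tfrac12\big(\theta^{N-2s}A+\theta^N\mu m-\theta^{N+\alpha}D\big),$$
and $\Phi(A,0):=+\infty$. The maximum is attained at the unique positive solution $\theta=\theta(A,D)$ of
\begin{equation}\label{eq:theta}
(N-2s)A+N\mu m\,\theta^{2s}=(N+\alpha)\theta^{\alpha+2s}D,
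\end{equation}
which depends smoothly on $(A,D)$.

In both cases,
\begin{equation}\label{eq:dPhi}
2\partial_A\Phi=\theta^{N-2s},\qquad 2\partial_D\Phi=-\theta^{N+\alpha},\qquad \theta(0,D_*)=1 .
\end{equation}
The level $c_*:=\Phi(0,D_*)$ equals $-\frac12D_*$ in the first case and $\frac{\alpha}{2(N+\alpha)}\mu m$ in the second.

\begin{Lemma}\label{L:Phi}
\begin{itemize}
\item[(i)] If $A>0$ is small enough and $D\ge D_*+2A$, then $\Phi(A,D)<c_*$.
\item[(ii)] If $A\ge0$, $\Phi(A,D)\le c_*$ and $(A,D)\ne(0,D_*)$, then $\theta\le1$ and
$$(N+\alpha)\theta^{\alpha+2s}(D-D_*)>(N-2s)A .$$
In particular, $D>D_*$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{eq:dPhi}, $\Phi$ decreases in $D$, and $A\mapsto\Phi(A,D_*+2A)$ has derivative $-\frac12$ at zero. This gives (i).

In the constrained case, (ii) follows from $D-D_*\ge A$. In the unconstrained case, \eqref{eq:theta} gives
$$2(N+\alpha)\Phi(A,D)=(\alpha+2s)\theta^{N-2s}A+\alpha\mu m\,\theta^N .$$
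So $\Phi\le c_*$ forces $\theta\le1$, and equality forces $A=0$ and then $D=D_*$. Thus $\theta<1$. By \eqref{eq:theta}, the difference between the two sides in (ii) is $N\mu m(\theta^{2s}-\theta^{\alpha+2s})>0$.
\end{proof}

\begin{Proposition}\label{P:small}
For every $a>0$ there are $u\in\Sm$ and $\lambda>0$ such that
$$\cA(u)\le2a,\qquad \Phi(\cA(u),\cD(u))\le c_*,$$
and \eqref{eq:lim}, \eqref{eq:glob} hold with $t=\theta(\cA(u),\cD(u))^{\alpha+2s}$ and $g=F(u)$.
\end{Proposition}

\begin{proof}
We may take $a$ so small that Lemma \ref{L:Phi}(i) applies for $0<A\le a$. Suppose that there is no such $u$. For $\tau\ge0$ consider the even functionals
$$\Psi_{n,\tau}(u):=\Phi(\cA(u),\cD_n(u))+\tau\,(\cA(u)-a)_+^2,\qquad u\in\Sm,$$
which are $C^1$ where they are finite. Put
$$t_\tau(A,D):=\frac{\theta^{N+\alpha}}{\theta^{N-2s}+4\tau(A-a)_+},\qquad \lambda_\tau(A,D):=\frac{(N+\alpha)t_\tau D-(N-2s)A}{Nm}.$$
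By \eqref{eq:dPhi}, a critical point $u$ of $\Psi_{n,\tau}$ on $\Sm$ solves \eqref{eq:reg} with $t=t_\tau(\cA(u),\cD_n(u))$. By Lemma \ref{L:poh}, its multiplier is $\lambda_\tau(\cA(u),\cD_n(u))$.

The set
$$Q:=\{(A,D)\mid 0\le A\le2a,\ D_*\le D\le\overline D,\ \Phi(A,D)\le c_*\}$$
is compact. Note that $t_\tau=t_0$ for $A\le a$. By Lemma \ref{L:Phi}(ii) and the compactness of $Q\cap\{A\ge a\}$, there is $\bar\tau>0$ such that
\begin{equation}\label{eq:gap}
\lambda_\tau m>q\,t_\tau D_*\ge0\qquad\hbox{on }Q\setminus\{(0,D_*)\},\ \hbox{ for }0\le\tau\le\bar\tau .
\end{equation}
For $\kappa>0$ define the closed symmetric set
$$W_{n,\kappa}:=\{u\in\Sm\mid\cA(u)\le2a,\ \Psi_{n,0}(u)\le c_*-\kappa\}.$$
The map $(\cA,\cD_n)$ sends it into $Q\cap\{\Phi\le c_*-\kappa\}$, a compact set which does not contain $(0,D_*)$.

\smallskip\noindent\textbf{Step 1:} \emph{there is $\tau_*\in(0,\bar\tau]$ with the following property. For every $\kappa>0$ and all $n\ge n(\kappa)$, no $\Psi_{n,\tau}$ with $\tau\in[0,\tau_*]$ has a critical point in $W_{n,\kappa}$.}

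There is no sequence of critical points $u_j$ of $\Psi_{n_j,\tau_j}$ such that
$$n_j\to\infty,\qquad \tau_j(\cA(u_j)-a)_+\to0,\qquad (\cA(u_j),\cD_{n_j}(u_j))\to(A_0,D_0)\in Q\setminus\{(0,D_*)\}.$$
Indeed, their parameters would tend to $t_0(A_0,D_0)$ and $\lambda_0(A_0,D_0)$. By \eqref{eq:gap}, Proposition \ref{P:comp} would then produce a solution of the kind we have excluded.

Apply this first with $\cA(u_j)\ge a$ and $\tau_j\to0$. We obtain $\tau_*$ and $n_*$ such that, for $\tau\le\tau_*$ and $n\ge n_*$, no critical point has $(\cA,\cD_n)\in Q\cap\{A\ge a\}$. These numbers do not depend on $\kappa$. Then fix $\kappa$ and apply it to critical points in $W_{n,\kappa}$ with $\cA\le a$.

\smallskip\noindent\textbf{Step 2:} \emph{for $n\ge n(\kappa)$ there is $\beta=\beta(n,\kappa)>0$ such that the gradient of $\Psi_{n,\tau}$ on $\Sm$ has norm at least $2\beta$ on $W_{n,\kappa}$, for all $\tau\in[0,\tau_*]$.}

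Otherwise there are $u_j\in W_{n,\kappa}$ and $\tau_j\to\tau$ along which these gradients tend to zero. We may assume $u_j\wto u$ and $(\cA(u_j),\cD_n(u_j))\to(A_0,D_0)\in Q\setminus\{(0,D_*)\}$. The Lagrange multipliers are bounded. So, with $t:=t_\tau(A_0,D_0)$ and some $\lambda\in\R$, along a subsequence
$$\cA'(u_j)+\lambda\cM'(u_j)-t\cD_n'(u_j)\to0\quad\hbox{in }H^s_r(\R^N)^* .$$
By Proposition \ref{P:weak}, $u$ solves \eqref{eq:reg} and $\cD_n(u)=D_0$. Lemma \ref{L:poh}, the inequality $\cA(u)\le A_0$ and \eqref{eq:gap} give
$$N\lambda\cM(u)=(N+\alpha)tD_0-(N-2s)\cA(u)\ge Nm\,\lambda_\tau(A_0,D_0)>0 .$$
Hence $\lambda>0$. Testing with $u_j$ and using Proposition \ref{P:weak} again, we get $\cA(u_j)+\lambda\cM(u_j)\to\cA(u)+\lambda\cM(u)$. So $u_j\to u$ strongly, and $u\in W_{n,\kappa}$ is a critical point of $\Psi_{n,\tau}$. This contradicts Step 1.

\smallskip\noindent\textbf{Step 3:} \emph{let $d:=\tau_*a^2$. There is $k$ such that, for all large $n$,}
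\begin{equation}\label{eq:Zk}
\Psi_{n,0}>c_*-d\qquad\hbox{on }\Sm\cap Z_k\cap\{\cA\le3a\}.
\end{equation}

Otherwise we find $n_j\to\infty$ and $u_j\in\Sm$ with $u_j\wto0$ and $\Psi_{n_j,0}(u_j)\le c_*-d$. But $\limsup\cD_{n_j}(u_j)\le D_*$ by Lemma \ref{L:split}. Since $\Phi$ increases in $A$ and decreases in $D$, this gives $\liminf\Psi_{n_j,0}(u_j)\ge c_*$, a contradiction.

\smallskip\noindent\textbf{Step 4:} \emph{deformation.}
With this $k$, take $\gamma$ from Proposition \ref{P:test}. By Lemma \ref{L:Phi}(i), there is $\kappa>0$ with $\Phi(\cA,\cD)\le c_*-2\kappa$ on the compact set $\gamma(\Sp)$. Fix $n\ge n(\kappa)$ so large that \eqref{eq:Zk} holds and $\gamma(\Sp)\subset W:=W_{n,\kappa}$.

For $u\in W$, the gradients $\nabla\Psi_{n,\tau}(u)$, $0\le\tau\le\tau_*$, form a segment in the tangent space at distance at least $2\beta$ from the origin. If $y$ is its point of least norm, then $d\Psi_{n,\tau}(u)[-y/\|y\|]\le-2\beta$ for all these $\tau$. Consider the open symmetric neighbourhood
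$$O:=\{u\in\Sm\mid\cA(u)<3a,\ \Psi_{n,0}(u)<c_*\}$$
of $W$. A partition of unity, followed by antisymmetrization, gives an odd, locally Lipschitz tangent field $Y$ on $\Sm$ with $\|Y\|\le1$ and $Y=0$ outside $O$, such that
$$d\Psi_{n,\tau}[Y]\le0\ \hbox{ on }O,\qquad d\Psi_{n,\tau}[Y]\le-\beta\ \hbox{ on }W,\qquad\hbox{for }\tau\in\{0,\tau_*\}.$$
Its flow is global and odd, and leaves $O$ invariant. Neither $\Psi_{n,0}$ nor $\Psi_{n,\tau_*}$ increases along it.

Follow the trajectory starting at $\gamma(\xi)$. Initially $\cA\le a$, so $\Psi_{n,\tau_*}=\Psi_{n,0}<c_*$. As long as $\cA\le2a$, the trajectory stays in $W$, where $\Psi_{n,0}\ge\min_Q\Phi$ and $\Psi_{n,0}$ decreases at rate at least $\beta$. So it reaches $\{\cA=2a\}$ before the time $T:=1+(c_*-\min_Q\Phi)/\beta$. At that moment
$$\Psi_{n,0}=\Psi_{n,\tau_*}-d<c_*-d,$$
and the bound $\Psi_{n,0}<c_*-d$ persists afterwards.

The flow at time $T$ therefore turns $\gamma$ into an odd continuous map from $\Sp$ to $\{\cA\le3a,\ \Psi_{n,0}<c_*-d\}$. By the Borsuk--Ulam theorem its image meets $Z_k$. This contradicts \eqref{eq:Zk}.
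\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem \ref{T1} and of Theorem \ref{T2}(i),(ii)]
Apply Proposition \ref{P:small} with $a=1/n$. We obtain $u_n\in\Sm$ with $\cA(u_n)\to0$, and parameters $\lambda_n>0$ and $t_n=\theta_n^{\alpha+2s}\le1$. By \eqref{eq:pot}, the right-hand sides of \eqref{eq:lim} are uniformly bounded. So Lemma \ref{L:sup} gives $\|u_n\|_\infty\to0$. In particular, infinitely many of the $u_n$ are distinct, and for large $n$ the truncation of $F$ plays no role. Moreover,
$$D_*\le\cD(u_n)\le S\|F(u_n)\|_{2/q}^2\le(\ell+o(1))^2Sm^q .$$
Hence $\cD(u_n)\to D_*$, $\theta_n\to1$ and $\Phi(\cA(u_n),\cD(u_n))\to c_*$. By \eqref{eq:glob}, $\lambda_n\to qD_*/m$.

In the constrained case $t_n=1$, and $(\lambda_n,u_n)$ are the required solutions.

In the unconstrained case, comparing \eqref{eq:glob} with \eqref{eq:theta} gives $\lambda_n=\mu\theta_n^{2s}$. So $u_n(\cdot/\theta_n)$ is a Pohozaev solution of \eqref{eq:main}. Its mass is $\theta_n^Nm_\mu$ and its energy is $\Phi(\cA(u_n),\cD(u_n))$.
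\end{proof}

\subsection{Large solutions}

Here $F$ is as in Theorem \ref{T3}, and is not truncated. Set $\cB(u):=\cD_\alpha(F(u),f(u)u)=\frac12\cD'(u)u$.

\begin{Lemma}\label{L:AR}
There are $p<r_1\le r_2<2^*_{\alpha,s}$ such that, uniformly for $u\in\Sm$ with $\cL(u)\ge0$,
$$r_1\cD(u)-o(\cA(u))\le\cB(u)\le r_2\cD(u)+o(\cA(u))\qquad\hbox{as }\cA(u)\to\infty .$$
\end{Lemma}

\begin{proof}
Note that $[F(u)]\le\cA(u)^{1/2}$. Under (S2), the function $H:=\sigma f-rF$ satisfies $|H|\le C_\eps|\sigma|^q+\eps|\sigma|^p$ for every $\eps>0$. By \eqref{eq:qp}, $[H(u)]=o(\cA(u)^{1/2})$. The claim follows from $|\cB(u)-r\cD(u)|\le[F(u)]\,[H(u)]$.

Under (S1), replace $F$ by $-F$ if necessary. For large $\sigma_1$, the functions $\widehat F:=F\one_{\{|\sigma|>\sigma_1\}}$ and $\widehat H:=\sigma f\one_{\{|\sigma|>\sigma_1\}}$ satisfy $0\le r_1\widehat F\le\widehat H\le r_2\widehat F$, with suitable $r_1,r_2$. Hence
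$$r_1[\widehat F(u)]^2\le\cD_\alpha(\widehat F(u),\widehat H(u))\le r_2[\widehat F(u)]^2,\qquad[\widehat H(u)]\le r_2[\widehat F(u)].$$
The remainders $F-\widehat F$ and $\sigma f-\widehat H$ are bounded by $C|\sigma|^q$. By \eqref{eq:qp} and the Cauchy--Schwarz inequality, restoring them produces errors of order $1+\cA(u)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1:} \emph{minimax values.}
Fix $\rho\ge4$. Since $\cD$ is weakly continuous, there is $k$ such that $\cD\le\rho/2$, and hence $\cL\ge\rho/4$, on
$$\Sigma:=\Sm\cap Z_k\cap\{\cA=\rho\}.$$
Under (S1) or (S2), $|F(\sigma)|/\sigma^p$ is unbounded at infinity. So Lemma \ref{L:record} gives an odd continuous $\gamma_1:\Sp\to\Sm$ on whose image $\cA>\rho$ and $\cL<0$. Write $\theta\star u:=e^{N\theta/2}u(e^\theta\cdot)$ for $\theta\in\R$. Choose $\theta_0<0$ such that $\cA\le1$, and hence $\cL\le\frac12$, on the image of $\gamma_0:=\theta_0\star\gamma_1$.

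Let $\Gamma$ be the nonempty class of odd homotopies $\gamma:[0,1]\times\Sp\to\Sm$ from $\gamma_0$ to $\gamma_1$, and put $b:=\inf_\Gamma\max\cL\circ\gamma$. For $\gamma\in\Gamma$, the set
$$\{y\in\R^k\mid|y|<1\}\cup\{(1+t)\xi\mid\cA(\gamma(t,\xi))<\rho\}$$
is a bounded, open, symmetric neighbourhood of $0$, and $\cA(\gamma(t,\xi))=\rho$ on its boundary. By the Borsuk--Ulam theorem, $\gamma$ meets $\Sigma$. Thus $b\ge\rho/4>\frac12$.

\smallskip\noindent\textbf{Step 2:} \emph{a Palais--Smale sequence.}
As in \cite{J,BdV}, consider on $\R\times\Sm$ the $C^1$ functional
$$\widetilde\cL(\theta,u):=\cL(\theta\star u)=\tfrac12e^{2s\theta}\cA(u)-\tfrac12e^{-(N+\alpha)\theta}\cD(e^{N\theta/2}u).$$
It is invariant under $(\theta,u)\mapsto(\theta,-u)$. Its minimax value over equivariant homotopies from $(0,\gamma_0)$ to $(0,\gamma_1)$ is again $b$, which exceeds its values at the two ends. The equivariant minimax principle \cite[Theorem 7.2]{Gh} then provides a Palais--Smale sequence at level $b$ whose distance from any given minimizing sequence of homotopies tends to zero.

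Using homotopies of the form $(0,\gamma)$, we get a Palais--Smale sequence $(\theta_j,v_j)$ with $\theta_j\to0$. So $u_j:=\theta_j\star v_j$ is a Palais--Smale sequence for $\cL$ on $\Sm$. The conditions $\widetilde\cL\to b$ and $\partial_\theta\widetilde\cL\to0$ read
\begin{equation}\label{eq:PSP}
\cA(u_j)-\cD(u_j)\to2b,\qquad (p-q)\cA(u_j)=\cB(u_j)-q\cD(u_j)+o(1).
\end{equation}

\noindent\textbf{Step 3:} \emph{compactness for large $\rho$.}
If $\cA(u_j)\to\infty$ along a subsequence, then \eqref{eq:PSP} and Lemma \ref{L:AR} give $p-q\ge r_1-q$, which is false. So we may assume that $u_j\wto u$ and that $\cA(u_j),\cB(u_j),\cD(u_j)$ have limits $A_0,B_0,D_0$, with $A_0\ge2b$. The Lagrange multipliers converge to the number $\mu$ given by
\begin{equation}\label{eq:mu}
\mu m=B_0-A_0=qD_0-\tfrac{N-2s}NA_0 .
\end{equation}
By \eqref{eq:PSP} and Lemma \ref{L:AR}, $(p-q-\eps_\rho)A_0\le(r_2-q)D_0$, where $\eps_\rho\to0$ as $\rho\to\infty$. Since
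$$\frac{q(p-q)}{r_2-q}>\frac{q(p-q)}{2^*_{\alpha,s}-q}=\frac{N-2s}N,$$
we obtain $\mu m\ge cA_0\ge c\rho/2$ for large $\rho$, with $c>0$ independent of $\rho$.

By Proposition \ref{P:weak}, $u$ solves \eqref{eq:main} and $\cA(u_j)+\mu\cM(u_j)\to\cB(u)=\cA(u)+\mu\cM(u)$. As $\mu>0$, the convergence is strong. Thus $u\in\Sm$ and $\cL(u)=b\ge\rho/4$, and \eqref{eq:mu} is the identity \eqref{eq:poh}. Letting $\rho\to\infty$ completes the proof.
\end{proof}

\section{Nonexistence for small masses}\label{sec:non}

\begin{Proposition}\label{P:non}
Let $0<\delta\le\infty$, and assume that one of the following holds for $|\sigma|\le\delta$:
\begin{itemize}
\item[(i)] $|F(\sigma)|\le C|\sigma|^p$;
\item[(ii)] $\delta<\infty$, $|F(\sigma)|\le C|\sigma|^q$ and $|\sigma f(\sigma)-qF(\sigma)|\le C|\sigma|^{q+4s/N}$.
\end{itemize}
Then there is $m_0>0$ such that every Pohozaev solution $u\ne0$, radial or not, with $\mu>0$ and $|u|\le\delta$ has $\cM(u)\ge m_0$.
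\end{Proposition}

\begin{proof}
It suffices to show that $\cA(u)\le C\cM(u)^{p-1}\cA(u)$. In case (i), this follows from \eqref{eq:poh} and \eqref{eq:qp}.

In case (ii), $|f(u)|\le C|u|^{\alpha/N}$. So the right-hand side of \eqref{eq:main} lies in $L^2$, and we may test the equation with $u$. Let $r:=q+4s/N$. Subtracting \eqref{eq:poh} divided by $N$, we get
$$\tfrac{2s}N\cA(u)=\cD_\alpha\big(F(u),f(u)u-qF(u)\big)\le C\,\cD_\alpha(|u|^q,|u|^r).$$
Put $\frac1b:=\max\{\frac q2,\frac r{2^*_s}\}$ and $\frac1a:=q-\frac1b$. Since $r<2^*_s$ and $q+r=2p<q\,2^*_s$, we have $a,b>1$ and $qa,rb\in[2,2^*_s]$. By Proposition \ref{P:HLS} and \eqref{eq:GN},
$$\cD_\alpha(|u|^q,|u|^r)\le C\|u\|_{qa}^q\|u\|_{rb}^r\le C\cA(u)\cM(u)^{p-1}.$$
Here the exponent of $\cA(u)$ is $\frac N{2s}\big(\frac{q+r}2-\frac1a-\frac1b\big)=\frac N{2s}(p-q)=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
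Clearly (b) implies (c). If (a) fails, then $|F|\le C|\sigma|^p$ on $[-\delta,\delta]$, and (c) fails by Proposition \ref{P:non}(i).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Let $s<\frac12$ and $G=|\sigma|^r$. If $q<r<q+\frac{4s}N$, then \eqref{eq:G} holds. If $r\ge q+\frac{4s}N$, Proposition \ref{P:non}(ii) applies. Conclusion (i) then fails for $m<m_0$, and conclusion (ii) fails when $\mu$ is so small that $m_\mu<m_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
If $F/|\sigma|^p$ is unbounded near zero, apply Theorem \ref{T1}. If it is unbounded at infinity, then (S1) or (S2) holds, and Theorem \ref{T3} applies. If it is bounded, use Proposition \ref{P:non}(i) with $\delta=\infty$.
\end{proof}

\end{document}
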